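\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bK}{\mathbf K}

\begin{document}
\title{\bf\Large On integrability of variable coefficient nonlinear
Schr\"odinger equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We carry out the Painlev\'e test for nonlinear Schr\"odinger (NLS) equations of
every order $n\ge2$ whose coefficients are arbitrary complex analytic functions of
$x$ and $t$. An equation passes if and only if a point transformation takes it to a
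time-dependent linear combination of flows of the NLS hierarchy or of the
Sasa--Satsuma hierarchy. For $n\ge3$ we give an explicit criterion that can be
checked after two quadratures.
\end{abstract}

\section{Introduction}

Short pulses in an optical fiber and excitations of a spin chain are described by
NLS equations with higher dispersion and higher nonlinearities. In an inhomogeneous
medium the coefficients of these terms vary, and integrability survives only if they
are suitably related. The relations are usually sought with the Painlev\'e test
\cite{WTC}, one order at a time, and the computation grows rapidly with the order.
Our question is whether the test can be done for all orders at once.

We consider the equations
\begin{equation}\label{eq}
\psi_t=F[\psi]=f(x,t)\,\psi^{(n)}+f_1(x,t)\,\psi^{(n-1)}+\cdots,
\qquad f\ne0,\quad n\ge2,
\end{equation}
where $\psi^{(k)}=\partial_x^k\psi$ and $F$ is any linear combination of the
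monomials
\begin{equation}\label{mon}
\psi^{(i_0)}\cdots\psi^{(i_s)}\,\bar\psi^{(j_1)}\cdots\bar\psi^{(j_s)},
\qquad 2s+\sum i_k+\sum j_k\le n,
\end{equation}
with complex analytic functions of $x$ and $t$ as coefficients. The \emph{weight} of
a monomial is the number of its factors plus the number of its derivatives. Thus
\eqref{eq} is the general phase invariant polynomial equation of weight $n+1$.

For $n=2$ this is the equation studied by \"Ozemir and G\"ung\"or \cite{OG}. They
found the coefficients for which it passes the test. When the $\psi_x$ term is
absent, they mapped the resulting equations to the standard NLS equation by the
allowed transformations of \cite{GW}. Closely related second order results are in
\cite{Cl,AlK,BS,Sus}. For $n=3$ and constant coefficients, the test selects the
Hirota and Sasa--Satsuma equations \cite{Hir,SS}; see \cite{Mih,Sak}, and \cite{ST}
for coupled equations. Time-dependent coefficients were admitted in \cite{Li}. In
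\cite{OG} the lower coefficients may also depend on $x$, but the three leading ones
may not. A fourth order family was tested in \cite{PDL}, and combinations of higher
NLS flows are used as models in \cite{Ank}.

Results that hold for all orders are known in the symmetry approach, for scalar
equations \cite{SW} and for two-component systems \cite{MNW}, and in the Painlev\'e
theory of some ordinary differential equations \cite{Sob}. To our knowledge, the
Painlev\'e classification of the full class \eqref{eq} was known only for $n=2$, and
no classification for all orders was known even with constant coefficients.

We give this classification for every $n$ in Proposition~\ref{main}. The two
hierarchies that appear are well known; the result is that no other equation passes.
We never compute the compatibility conditions at the resonances. Instead we show
that, whatever $n$ is, the Laurent coefficients obey exactly three constraints, and
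that these have only two possible forms. Constraints of this kind are familiar as the
locus and trivial monodromy conditions for a given Lax operator \cite{AMM,DG}. We
also borrow the construction of a wave function from a space of series \cite{SeW},
and the idea of simplifying the linearized equation by a pseudo-differential operator
\cite{MSY}. No Lax pair or symmetry is assumed.

Section 2 contains the singularity analysis. In Section 3 we find all equations
compatible with the three constraints and bring them to canonical form. Section 4
treats orders three and four and a higher order Gross--Pitaevskii equation. All
statements are local, and we pass to smaller open sets of the $(x,t)$ plane without
comment.

\section{Singularity Analysis for Arbitrary Order}

\subsection{Painlev\'e test for eq.~\eqref{eq}}

Put $u=\psi$, $v=\bar\psi$ and $U=(u,v)^T$. Equation \eqref{eq} and its conjugate
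form a system
\begin{equation}\label{sys}
U_t=K[U]=AU^{(n)}+\cdots,\qquad A=\diag(a,b),\quad a=f,\quad b=\bar f,
\end{equation}
in which $u$ and $v$ are treated as independent. A prime or $\partial$ denotes the
$x$-derivative, and
\[
J=\diag(1,-1),\quad e_\pm=(1,\pm1)^T,\quad \Pi_\pm=\tfrac12e_\pm e_\pm^T,\quad
[s]_n=s(s-1)\cdots(s-n+1).
\]
We decompose vectors as $Z=Z^+e_++Z^-e_-$.

Let $z=x-\xi(t)$ with $\xi$ arbitrary. We look for formal solutions
\begin{equation}\label{exp}
u=z^{-p+\gamma}e^{\varphi+\chi},\quad v=z^{-p-\gamma}e^{\varphi-\chi},\qquad
\varphi=\sum_{j\ge0}\varphi_j(t)z^j,\quad \chi=\sum_{j\ge0}\chi_j(t)z^j,
\end{equation}
where $2p$ is a positive integer and $\gamma\in i\mathbb R$ is a constant. The
equation \emph{passes the test} if it has a generic branch of this form, that is:
\begin{itemize}
\item[(a)] The highest derivative is among the dominant terms: $2ps+d\le n$ for each
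monomial \eqref{mon} of $F$, where $d$ is its number of derivatives.
\item[(b)] The resonances are $-1$ and $2n-1$ nonnegative integers. A resonance of
multiplicity $k$ brings $k$ arbitrary functions of $t$, and the compatibility
conditions hold identically.
\end{itemize}
The usual Laurent expansion has $\gamma=0$ and $p$ an integer. We ask only that
$|\psi|^2$ and $(\arg\psi)_x$ be Laurent series, and so admit the complex exponents
of Ginzburg--Landau type \cite{CT}. Unequal negative integer exponents cannot occur
if $F$ has a nonlinear term of weight $n+1$, as it does in \cite{OG}, since dominance
of the highest derivative then forces both to be $-1$.

The allowed transformations
\begin{equation}\label{allowed}
\psi=\Omega(x,t)\,\tilde\psi(\tilde x,\tilde t),\qquad
\tilde x=X(x,t),\qquad \tilde t=T(t),
\end{equation}
with $X,T$ real and $\Omega X_x\dot T\ne0$, preserve the class \eqref{eq}. They act
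on the coefficients of \eqref{exp} by an invertible triangular substitution, so they
do not affect the test. Neither does multiplication of $u$ and $v$ by unrelated
nonvanishing functions. Choosing $X_x=|f|^{-1/n}$, we may assume that $ab=1$.

\subsection{Counting the constraints}

Suppose that the equation passes the test, and put $Y_j=\varphi_je_++\chi_je_-$.
Divide the components of $K$ by $u$ and $v$ respectively, and write the result as
$\sum_{j\ge0}N_jz^{j-n}$. By phase invariance, no $N_j$ depends on $\chi_0$. With
$w_\xi=pe_+-\gamma e_-$, the system becomes
\begin{equation}\label{rec}
\begin{gathered}
N_j=0\quad(j<n-1),\qquad N_{n-1}=\dot\xi\,w_\xi,\\
N_{j+n}=\dot Y_j-(j+1)\,\dot\xi\,Y_{j+1}\quad(j\ge0).
\end{gathered}
\end{equation}

The components of $N_0$ are polynomials in $e^{2\varphi_0}$ with the nonzero constant
terms $a[-p+\gamma]_n$ and $b[-p-\gamma]_n$. Hence some nonlinear term is dominant,
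which gives $p\ge1$, and $e^{2\varphi_0}$ is a definite function $c(\xi,t)$. Dividing
$u$ and $v$ by $c(x,t)^{1/2}$, we arrange that $\varphi_0=0$.

For $j\ge1$, the vector $N_j$ is $Q(j)Y_j$ plus a polynomial in $Y_1,\dots,Y_{j-1}$.
Here $Q(j)$ is the matrix of the linearized dominant terms at $x=\xi$, and the
resonances are the roots of $\det Q(j)$. A dominant nonlinear term has at most $n-2p$
derivatives, so
\begin{equation}\label{Q}
Q(j)=A\,[j-p+\gamma J]_n+\Lambda j^{n-2}+O(j^{n-3}),
\qquad \Lambda=0\ \text{ if }p>1.
\end{equation}
Translation and phase invariance of the dominant terms, with their coefficients
frozen at $\xi$, give $Q(-1)w_\xi=0$ and $Q(0)e_-=0$.

We call the $2n$ arbitrary functions and their $t$-derivatives the \emph{free
variables}. The \emph{level} of an arbitrary function is its resonance, and each
$t$-derivative adds $n$ to the level. Thus $\xi$ is the only variable of level $-1$
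and $\chi_0$ the only one of level $0$. Put $w_{\chi_0}=e_-$. Induction in
\eqref{rec} shows that, for $j\ge1$,
\begin{equation}\label{tri}
Y_j=\sum_{y\text{ of level }j}y\,w_y
+(\text{a polynomial in the variables of levels }1,\dots,j-1).
\end{equation}
The vectors $w_y$ and the coefficients of the polynomial are functions of $(\xi,t)$.
The vectors attached to the arbitrary functions entering at $j$ form a basis of
$\ker Q(j)$. The other vectors of level $j$ satisfy $Q(j)w_{\dot y}=w_y$.

Applying $Q(j)$ to a linear relation and using induction, we see that the vectors of
any one level are linearly independent. Let $W_j\subset\C^2$ be their span and
$d_j=\dim W_j$, with $W_j=0$ for $j<-1$. Then $Q(j)W_j=W_{j-n}$, and the resonance
$j$ has multiplicity $d_j-d_{j-n}$. Since $d_j\le2$ and there are $2n$ resonances,
each residue class modulo $n$ contains exactly two of them.

Suppose that $\tr(A^{-1}\Lambda)=0$. By \eqref{Q}, the resonances then have the same
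sum and the same sum of squares as the numbers $p\pm\gamma+k$, $0\le k<n$. So their
squared deviations from $p+\frac{n-1}2$ add up to $2V+2n\gamma^2\le2V$, where
$V=n(n^2-1)/12$. On the other hand, the resonances split into two sets of $n$
distinct integers. Each set contributes at least $V$, with equality only if it is
$\{p,\dots,p+n-1\}$. This is impossible, because $-1$ is a resonance.

Thus $\tr(A^{-1}\Lambda)\ne0$ and $p=1$, and by \eqref{Q} the resonances add up to
$n(n+1)$. Put $\nu_j=2-d_j$ for $j\ge-1$; this vanishes for large $j$. The same sum
equals $\sum j(d_j-d_{j-n})=n(n-3)+n\sum\nu_j$. We have proved the following.

\begin{prop}\label{count}
If \eqref{eq} passes the test, then $p=1$, $\tr(A^{-1}\Lambda)\ne0$ and
$\sum_{j\ge-1}\nu_j=4$.
\end{prop}

Since $\nu_{-1}=1$, the coefficients $Y_j$ obey exactly three constraints, one of
which is $\varphi_0=0$.

\subsection{The linearized equation}

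Let $\cA$ be the ring of polynomials in $e^{\pm\chi_0}$ and the free variables of
positive level, with coefficients analytic in $(\xi,t)$. We call a Laurent series in
$z$ over $\cA$ \emph{regular} if it has no pole. A derivation $\delta$ of $\cA$ acts
on such series by the rule $\delta z=-\delta\xi$. It then commutes with $\partial$
and annihilates $x$. Put
\[
E=\diag(zu,zv),\qquad W=\{E^{-1}\delta U:\ \delta t=0\}.
\]
An element $Z=\sum_{j\ge-1}Z_jz^{j-1}$ of $W$ has the coefficients
\begin{equation}\label{Z}
Z_{-1}=\delta\xi\,w_\xi,\qquad Z_j=\delta Y_j-(j+1)Y_{j+1}\,\delta\xi\quad(j\ge0).
\end{equation}
The values $\delta y\in\cA$ are arbitrary. By \eqref{tri} and
Proposition~\ref{count}, $W$ is therefore defined in $z^{-2}\cA[[z]]^2$ by four
linear equations
\begin{equation}\label{four}
l(Z_j)=\text{a combination over $\cA$ of the components of }Z_{-1},\dots,Z_{j-1},
\end{equation}
where $l$ runs through a basis of the annihilator of $W_j$. For fixed $(\xi,t)$, let
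$W^0$ be the space of numerical series with $Z_j\in W_j$ for all $j$. We claim that
\begin{equation}\label{nondeg}
(\eta_1z^{-1}+\eta_2z^{-2})\,e^z\in W^0\quad\Longrightarrow\quad\eta_1=\eta_2=0 .
\end{equation}

To see this, consider the operator
\[
L^0=z^{-n}Q(z\partial+1)
=A\partial^n+n\gamma AJz^{-1}\partial^{n-1}
+\sum_{k=2}^n\Lambda_kz^{-k}\partial^{n-k}.
\]
It preserves $W^0$, since $Q(j)W_j=W_{j-n}$. It also preserves
$z^{-1}\C[z^{-1}]^2e^z$. The intersection of these spaces consists of the series in
\eqref{nondeg}. If it is nonzero, it contains an eigenvector, with eigenvalue $\mu$
say. Here $\eta_1\ne0$, for otherwise $\eta_2\in W_{-1}\cap W_0=0$. The eigenvalue
equation gives
\[
(A-\mu)\eta_1=0,\qquad (A-\mu)\eta_2=nA(1-\gamma J)\eta_1 .
\]
The last vector is nonzero and lies in the kernel of $A-\mu$. As $A$ is diagonal, it
cannot also lie in the range. This proves \eqref{nondeg}.

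Now let $K$ be any pair of differential polynomials such that $K[U]=DU$ for a
derivation $D$ with $Dt$ constant. For our system, $D$ is the total $t$-derivative.
Let $K_*$ be the linearization of $K$ at $U$, and put
\[
L=E^{-1}K_*E-E^{-1}D(E).
\]
Since $(K_*-D)\delta U=[\delta,D]U$, the operator $L-D$ preserves $W$.

Let $\widetilde W$ consist of the solutions of \eqref{four} of the form
$\Phi e^{\lambda z}$, where $\Phi$ is a formal Laurent series in $\lambda^{-1}$ with
coefficients in $z^{-2}\cA[[z]]^2$. Membership means that, when $e^{\lambda z}$ is
expanded, the coefficient of each power of $\lambda$ lies in $W$. So $\widetilde W$
is stable under $L-D$, under $\partial_\lambda$, and under multiplication by
$\cA((\lambda^{-1}))$. Write
\[
\Phi=\Phi^{\rm reg}+\frac{\eta_1}{\lambda z}+\frac{\eta_2}{\lambda^2z^2},
\]
and suppose that the regular part has degree at most $0$ in $\lambda$. It contributes
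$O(\lambda^{j-1})$ to $Z_j$, while the polar part contributes
$\lambda^{j-1}\big((j+1)\eta_1+\eta_2\big)/(j+1)!$. After division by
$\lambda^{j-1}$, equations \eqref{four} become a linear system for $\eta_1,\eta_2$
over $\cA[[\lambda^{-1}]]$. By \eqref{nondeg}, its matrix is invertible at
$\lambda=\infty$. Hence every regular part has a unique polar completion, of lower
degree in $\lambda$. In particular, \emph{the coefficient of the highest power of
$\lambda$ in $\Phi$ is always regular}.

Taking the identity matrix as the regular part, we obtain a matrix $\Psi$ with
columns in $\widetilde W$:
\begin{equation}\label{S}
\Psi=Se^{\lambda z},\qquad S=1+\sum_{k\ge1}s_k\partial^{-k},\qquad
s_1=\frac\sigma z,\quad s_2=\frac\tau{z^2}+\frac\pi z .
\end{equation}
The matrices $\sigma$ and $\tau$ depend only on $(\xi,t)$. They are determined by the
requirement that the columns of
\begin{equation}\label{Sigma}
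\begin{gathered}
\Psi^0=\Big(1+\frac\sigma z+\frac\tau{z^2}\Big)e^z
=\sum_{j\ge-1}\frac{\Sigma(j)}{(j+1)!}\,z^{j-1},\\
\Sigma(j)=j(j+1)+(j+1)\sigma+\tau,
\end{gathered}
\end{equation}
lie in $W^0$.

Since $S(z^ke^{\lambda z})=\partial_\lambda^k\Psi$, the columns of $SRe^{\lambda z}$
lie in $\widetilde W$ for every pseudo-differential operator $R$ with regular
coefficients. So do the columns of
\[
\big(LS-D(S)\big)e^{\lambda z}=(L-D)\Psi-\lambda(D\xi)\Psi .
\]
The leading term $R_0\partial^k$ of $LS-D(S)$ is therefore regular. We subtract
$SR_0\partial^k$ and repeat the argument, which yields the following.

\begin{prop}\label{wave}
If $K[U]=DU$, then $LS-D(S)=SR$, where all coefficients of the pseudo-differential
operator $R$ are regular.
\end{prop}

\subsection{Determination of the constraints}

For the system \eqref{sys}, write
\[
L=A\partial^n+B\partial^{n-1}+C\partial^{n-2}+G\partial^{n-3}+\cdots,\qquad
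R=A\partial^n+R_1\partial^{n-1}+\cdots,
\]
with $G=0$ if $n=2$. Here $B=B_0(x,t)+nA(\varphi'+\chi'J+\gamma J/z)$, and $B_0$ is
diagonal. At order $n-1$, Proposition~\ref{wave} gives $R_1=B+[A,\sigma]/z$. This
must be regular, so
\begin{equation}\label{comm}
\gamma=0,\qquad [A,\sigma]=0 .
\end{equation}
We may thus assume that either $a\equiv b$, or $a\ne b$ and $\sigma$ is diagonal. In
both cases $R_1=B$. By \eqref{mon}, $C$ is $\Lambda(x,t)\,uv$ plus a regular diagonal
matrix, and $uv=z^{-2}(1+2\varphi_1z+\cdots)$. At order $n-2$ we obtain
\begin{equation}\label{R2}
R_2=nAs_1'+s_1A'+[A,s_2]+[B,s_1]+C .
\end{equation}
The commutators have zero diagonal. Divide the $(1,1)$ entry by $a(x,t)$. Its double
pole and its residue vanish only if
\begin{equation}\label{diag}
\frac{\Lambda_{11}}a=n\sigma_{11},\qquad
\sigma_{11}\frac{a'}a+n\,\partial_\xi\sigma_{11}+2n\sigma_{11}\varphi_1=0 .
\end{equation}
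The same holds for $b$, $\Lambda_{22}$ and $\sigma_{22}$. By
Proposition~\ref{count}, $\tr\sigma\ne0$. Hence $\varphi_1$ is a function of
$(\xi,t)$, and $W_1\subset\C e_-$. The conditions on $\Sigma(-1)$, $\Sigma(0)$ and
$\Sigma(1)$ now include
\[
e_-^T\tau=0,\qquad e_+^T(\sigma+\tau)=0,\qquad e_+^T(2+2\sigma+\tau)=0,
\]
so that $\tau=2\Pi_+$ and $e_+^T\sigma=-2e_+^T$. There are two cases.

\medskip\noindent(i) \emph{The case $W_1=0$.} Then $\Sigma(1)=0$, and
$\sigma=-2\Pi_+-\Pi_-$.

\medskip\noindent(ii) \emph{The case $W_1=\C e_-$.} Then $\chi_1$ can be taken as a
free variable. We show that $\sigma$ is diagonal, which needs proof only for $a=b$.
In that case
\begin{equation}\label{ell}
B_{11}-B_{22}=\ell(x,t)+2na\chi'
\end{equation}
for some function $\ell$. The residue of the $(1,2)$ entry of \eqref{R2} is then
$2na\sigma_{12}\chi_1$ plus a function of $(\xi,t)$. So $\sigma_{12}=0$, and likewise
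$\sigma_{21}=0$. Together with $e_+^T\sigma=-2e_+^T$, this gives $\sigma=-2$.

\medskip
Put $m=1$ in case (i) and $m=2$ in case (ii). Then
\begin{equation}\label{sig}
\sigma=-2\Pi_+-m\Pi_-,\qquad \Sigma(j)=j(j-1)\,\Pi_++(j+1)(j-m)\,\Pi_- .
\end{equation}
The range of $\Sigma(j)$ lies in $W_j$, and the codimensions of these ranges add up
to $4$. So $W_j$ is exactly this range, and the third constraint fixes $\chi_m$.
Moreover $\sigma_{11}=\sigma_{22}=-(m+2)/2$, and \eqref{diag} becomes
\begin{equation}\label{aprime}
\frac{a'}a=\frac{b'}b=-2n\varphi_1 .
\end{equation}
As $ab=1$, we conclude that $\varphi_1=0$ and $a'=b'=0$. In particular $uv-z^{-2}$ is
regular.

For $m=1$, formula \eqref{tri} gives $\chi_1=r(\xi,t)$. For $m=2$ it gives
$\chi_2=r(\xi,t,\chi_1)$, and we must show that $\theta=\partial r/\partial\chi_1$
vanishes. By \eqref{Z}, equations \eqref{four} read
\[
Z_{-1}^-=0,\quad Z_0^+=0,\quad Z_1^+=-2\varphi_2Z_{-1}^+,\quad
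Z_2^-=\theta Z_1^-+(r_\xi-3\chi_3)Z_{-1}^+ .
\]
The terms with $Z_{-1}^+$ do not affect $\eta_1$ modulo $\lambda^{-2}$. To this
accuracy, the matrix $\eta_1$ of $\Psi$ satisfies $e_+^T\eta_1=-2e_+^T$ and
$e_-^T(2+\eta_1)=2\theta\lambda^{-1}e_-^T(1+\eta_1)$. Hence $\pi=-2\theta\Pi_-$ and
\[
(s_2)_{12}=z^{-2}+\theta z^{-1}.
\]
The $(1,2)$ entry of \eqref{R2} is $(a-b)(s_2)_{12}+\Lambda_{12}uv$. Its double pole
gives $\Lambda_{12}=b-a$, which does not depend on $x$. Its residue then gives
$(a-b)\theta=0$.

It remains to treat $a=b$, when $C_{12}=(R_2)_{12}=0$. Since $s_1$ is scalar, order
$n-3$ gives
\[
(R_3)_{12}=na\,(s_2)_{12}'+(B_{11}-B_{22})(s_2)_{12}+G_{12}.
\]
By \eqref{mon}, $G_{12}=g_1(x,t)\,u'v+g_2(x,t)\,uv$, and
$u'v=\frac12(uv)'+\chi'uv$. The triple pole gives $g_1=-2na$. With \eqref{ell}, what
is left modulo regular terms is
\[
(\ell+g_2-na\theta)\,z^{-2}+\theta\,(\ell+2na\chi')\,z^{-1}.
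\]
The double pole shows that $\theta$ does not depend on $\chi_1$. The coefficient of
$\chi_1$ in the residue is then $2na\theta$, so $\theta=0$.

Thus $\chi_m=r(\xi,t)$ in all cases. We now restore the reality condition. Let $g$ be
the value of $\Lambda_{11}$ before the division by $c^{1/2}$. By \eqref{diag},
$cg/f=c\bar g/\bar f=-n(m+2)/2$, so $c$ is real. Let $\epsilon$ be its sign. By phase
invariance, the division is equivalent to the choice $u=|c|^{-1/2}\psi$,
$v=\epsilon|c|^{-1/2}\bar\psi$.

Our family contains every formal solution with these exponents and this value of $c$.
It is therefore preserved by complex conjugation combined with the exchange of $\psi$
and $\bar\psi$. This sends $\chi_m$ to $-\bar\chi_m$, so $r$ is purely imaginary. The
allowed transformation with $\Omega=e^{i\vartheta}$, where $\vartheta$ is real and
$i\,\partial^m\vartheta=m!\,r$, reduces $r$ to zero.

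Let $\cL_m$ be the set of series \eqref{exp} with $p=1$, $\gamma=0$ and
\begin{equation}\label{locus}
\varphi_0=\varphi_1=\chi_m=0 .
\end{equation}
We use $\xi$ and the remaining $\varphi_j,\chi_j$ as coordinates on it. By
\eqref{tri} they can replace the free variables. We call $K$ \emph{tangent} to
$\cL_m$ if $K[U]=\delta U$ on $\cL_m$ for some derivation with $\delta t=0$. By
\eqref{Z}, this means that $Z=E^{-1}K[U]$ has at most a double pole and
\begin{equation}\label{tan}
Z_{-1}^-=Z_0^+=0,\qquad Z_1^+=-2\varphi_2Z_{-1}^+,\qquad
Z_m^-=-(m+1)\chi_{m+1}Z_{-1}^+ .
\end{equation}

\begin{prop}\label{loci}
Suppose that \eqref{eq} passes the test. After an allowed transformation, and with
$v=\epsilon\bar\psi$, its right-hand side $K$ is tangent to $\cL_1$ or to $\cL_2$. If
$|f|=1$, the transformation leaves $x$ and $t$ unchanged.
\end{prop}

On $\cL_m$, property \eqref{nondeg} can be seen directly: each component of
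$(j+1)\eta_1+\eta_2$ must vanish for two values of $j$. So Proposition~\ref{wave},
with $\sigma$ given by \eqref{sig}, applies to every tangent $K$.

\section{Reduction to the Standard Hierarchies by Allowed Transformations}

\subsection{The two hierarchies}

Let $\bq$ be a column and $\br$ a row, both of length $N$. The vector NLS flows are
$\bK_0=(\bq,-\br)$ and $\bK_{k+1}=\cR\bK_k$, where
\begin{equation}\label{R}
\cR(\ba,\bb)=(\ba'-\widehat M\bq,\ -\bb'+\br\widehat M),\qquad
M'=\ba\br+\bq\bb,\quad \widehat M=M+\tr M .
\end{equation}
It is classical that at each step $M$ is a differential polynomial, taken without
constant term, and that the flows have Lax pairs with a common spatial operator
\cite{AKNS,FK}. We show that they are tangent to the set $\cV$ of series
$\bq=\sum_{j\ge0}q_jz^{j-1}$, $\br=\sum_{j\ge0}r_jz^{j-1}$ with
\[
r_0q_0=1,\qquad q_1=\omega q_0,\quad r_1=-\omega r_0,\qquad r_0q_2=r_2q_0,
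\]
where $\xi$ and $\omega$ are arbitrary.

It suffices to prove that $\cR$ preserves each tangent space of $\cV$. The constant
of integration is immaterial, because it adds a generator of the action of $GL_N$ on
$\cV$. The boost $(\bq,\br)\mapsto(e^{\omega x}\bq,e^{-\omega x}\br)$ preserves $\cV$
and conjugates $\cR$ to $\cR+\omega$. So we may work at a point with $\omega=0$.
There the tangent space is spanned by $\bK_1=(\bq',\br')$ and by the pairs
$\ba=\sum_{j\ge0}a_jz^{j-1}$, $\bb=\sum_{j\ge0}b_jz^{j-1}$ such that, for some scalar
$\eta$,
\begin{equation}\label{TV}
\begin{gathered}
r_0a_0+b_0q_0=0,\qquad a_1=\eta q_0,\quad b_1=-\eta r_0,\\
r_0a_2+b_0q_2=b_2q_0+r_2a_0 .
\end{gathered}
\end{equation}

The vectors $\bK_0$ and $z\bK_0$ are mapped to the generators of translations and
dilations, which are tangent. The image of $\bK_1$ has $\ba=\bq''-2(\br\bq)\bq$. This
has at most a simple pole, with
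\begin{gather*}
a_0=-2q_2-4(r_0q_2)q_0,\qquad a_1=-2(r_0q_3+r_3q_0)q_0,\\
a_2=4q_4-4(r_0q_2)q_2-2(r_0q_4+r_2q_2+r_4q_0)q_0 .
\end{gather*}
The $b_j$ follow by exchanging the roles of $q$ and $r$ and changing the sign. These
values satisfy \eqref{TV}.

Modulo $\bK_0$, $z\bK_0$ and $\bK_1$, a tangent vector satisfies \eqref{TV} with
$\eta=0$ and $r_0a_0=b_0q_0=0$. Then $M=-M_0z^{-1}+M_2z+\frac12M_3z^2+\cdots$, where
\[
M_0=a_0r_0+q_0b_0,\qquad M_j=a_0r_j+a_jr_0+q_0b_j+q_jb_0\quad(j=2,3).
\]
Since $\tr M_0=0$, $M_0q_0=a_0$ and $r_0M_0=b_0$, the image is regular. Its first
coefficients are
\begin{align*}
\tilde a_1&=(b_0q_2-b_2q_0-\tr M_2)\,q_0,&
\tilde a_2&=2a_3+M_0q_3-\tfrac12\widehat M_3q_0,\\
\tilde b_1&=-(r_2a_0-r_0a_2-\tr M_2)\,r_0,&
\tilde b_2&=-2b_3-r_3M_0+\tfrac12r_0\widehat M_3 .
\end{align*}
The two brackets agree by the last equation in \eqref{TV}. Also
\[
r_0\tilde a_2-\tilde b_2q_0
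=2(r_0a_3+b_3q_0)+b_0q_3+r_3a_0-r_0M_3q_0-\tr M_3=0 .
\]
So the image is tangent, as required.

For $N=1$, the set $\cV$ is $\cL_2$. The flows form the NLS hierarchy, and we denote
them by $K_{2,k}$.

For $N=2$, let $I_0$ be the matrix that exchanges the two components. The involution
$(\bq,\br)\mapsto(I_0\br^T,\bq^TI_0)$ preserves $\cV$ and changes the signs of
$\bK_0$ and $\cR$. The odd flows therefore restrict to its fixed points
$\bq=2^{-1/2}(u,v)^T$, $\br=2^{-1/2}(v,u)$. They form the Sasa--Satsuma hierarchy
$K_{1,k}$, $k$ odd. The fixed points in $\cV$ have $\omega=0$ and make up $\cL_1$.
The fixed tangent vectors have $\eta=0$, so they are tangent to $\cL_1$.

\begin{prop}\label{flows}
Every flow $K_{m,k}$ is tangent to $\cL_m$.
\end{prop}

The components of $K_{m,k}$ are $P_{m,k}(u,v)$ and $(-1)^{k+1}P_{m,k}(v,u)$, where
$P_{m,k}=u^{(k)}+\cdots$ is homogeneous of weight $k+1$ and has real coefficients.
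For example,
\begin{align*}
P_{2,2}&=u''-2u^2v,\qquad P_{2,3}=u'''-6uvu',\\
P_{1,3}&=u'''-3uvu'-\tfrac32(uv)'u,\\
P_{2,4}&=u''''-8uvu''-2u^2v''-6vu'^2-4uu'v'+6u^3v^2 .
\end{align*}

\subsection{All tangent equations}

In this subsection $t$ is a parameter. We proceed in three steps.

\paragraph{(i)} \emph{A homogeneous differential polynomial of positive weight, with
constant coefficients, is zero if it is regular on $\cL_m$.}

Let $P$ be a counterexample of least weight. As $\cL_m$ is invariant under
$U\mapsto-U$, we may take $P$ even or odd. Let
$P_*=\sum_{k\le l}\mathsf p_k\partial^k$ be its linearization, with rows
$\mathsf p_k$ and $\mathsf p_l\ne0$. Since $P_*\delta U=\delta(P[U])$ is regular for
every $\delta$, so is $P_*E\Psi$. The coefficients of $\lambda^le^{\lambda z}$ and
$\lambda^{l-1}e^{\lambda z}$ show that
\[
\mathsf p_lE\qquad\text{and}\qquad \mathsf p_lE\sigma z^{-1}+\mathsf p_{l-1}E
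\]
are regular. By minimality $\mathsf p_l$ is constant, so $P$ is odd and has weight
$l+1$. Then $\mathsf p_{l-1}$ is even and has weight $1$, so it vanishes. Since
$E|_{z=0}$ and $\sigma$ are invertible, we get $\mathsf p_l=0$, a contradiction.

\paragraph{(ii)} \emph{Let $K$ be tangent, phase invariant and homogeneous of weight
$k+1\ge3$, with constant coefficients. Then $K$ is a multiple of $K_{m,k}$, and $K=0$
if $m=1$ and $k$ is even.}

By Proposition~\ref{wave}, the leading coefficient of the linearization of any
tangent field is regular. By (i), a homogeneous tangent field without linear terms is
therefore zero. So $K$ is determined by its linear part $\diag(a,b)U^{(k)}$.

The commutator of two tangent fields is tangent, as it corresponds to the commutator
of their derivations. The commutator of $K$ and $K_{m,3}$ has no linear terms, so it
vanishes. Restrict both fields to the plane of waves $u=u_*e^{\omega x}$,
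$v=v_*e^{-\omega x}$. There $K_{m,3}=(\omega^3-3m\omega\,uv)JU$. Since $K$ commutes
with $JU$, it must leave $uv$ constant. But it changes $uv$ at the rate
\[
\big((a+(-1)^kb)\,\omega^k+O(uv)\big)\,uv .
\]
Hence $b=(-1)^{k+1}a$. For $m=1$, \eqref{comm} also gives $a=b$. This proves (ii).

\paragraph{(iii)} \emph{Variable coefficients.}

Let $K$ be tangent, phase invariant and of weight at most $k+1$, with $k\ge2$. Give
$Y_j$ the weight $j$. The coefficient $Z_j$ of $E^{-1}K[U]$ has weight at most $j+k$.
Its part of weight $j+k$ comes from the terms of $K$ of weight $k+1$, with
coefficients frozen at $x=\xi$. The tangency conditions are homogeneous, so these
frozen terms form a tangent field.

By (ii), the terms of weight $k+1$ are absent or equal to $a(x)K_{m,k}$. Where
$a\ne0$, the calculation leading from \eqref{R2} to \eqref{diag} applies with $k$ in
place of $n$. Since $\sigma$ is constant and $\varphi_1=0$, it gives $a'=0$. We
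subtract $aK_{m,k}$ and continue with the next weight.

We are left with $K=A(x)U'+\big(h_+(x)+h_-(x)J\big)U$. The four conditions
\eqref{tan} give in turn $A=a(x)$ scalar, $h_+=a'$, $a''=0$ and $\partial^mh_-=0$.

\begin{prop}\label{all}
The phase invariant polynomial fields tangent to $\cL_m$ are the linear combinations,
with coefficients independent of $x$, of the flows $K_{m,k}$ and of $JU$, $U'$,
$(xU)'$ and, for $m=2$ only, $xJU$.
\end{prop}

\subsection{Canonical forms}

We combine Propositions \ref{loci} and \ref{all} with the condition
$v=\epsilon\bar u$. An equation that passes the test is equivalent to
\begin{equation}\label{gen}
\psi_t=\sum_{k=2}^ni^{k-1}c_kP_{m,k}(\psi,\epsilon\bar\psi)
+\big((\alpha_1x+\alpha_0)\psi\big)_x+i(\beta_1x+\beta_0)\psi .
\end{equation}
Here $c_k,\alpha_j,\beta_j$ are real functions of $t$, and $c_n\ne0$. For $m=1$, only
odd $k$ occur and $\beta_1=0$.

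The substitution $\psi=\rho\,\tilde\psi(\rho x+\rho_0,t)$, with
$\dot\rho=\alpha_1\rho$ and $\dot\rho_0=\alpha_0\rho$, removes $\alpha_1$ and
$\alpha_0$. For $m=2$, the boost $\psi=e^{i\omega(t)x}\tilde\psi$ replaces $K_{2,k}$
by $(\cR+i\omega)^kK_{2,0}$ and so preserves the form \eqref{gen}. With
$\dot\omega=\beta_1$ it removes $\beta_1$. A time-dependent shift of $x$ and of the
phase removes the remaining terms in $\psi_x$ and $\psi$, and a change of $t$ makes
$c_n=1$. We arrive at
\begin{equation}\label{can}
\psi_t=i^{n-1}P_{m,n}(\psi,\epsilon\bar\psi)
+\sum_{k=2}^{n-1}i^{k-1}c_k(t)\,P_{m,k}(\psi,\epsilon\bar\psi).
\end{equation}

Conversely, we show that \eqref{can} passes the test. Let $W_j$ be the range of
$\Sigma(j)$ in \eqref{sig}, so that $\cL_m$ is given by $Y_j\in W_j$, and put
$Y_{-1}=\xi e_+$. By Proposition~\ref{flows}, $K[U]=\delta U$ on $\cL_m$. So
\eqref{rec} holds on $\cL_m$ with $\delta$ in place of the dot. A curve in $\cL_m$
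solves the system exactly when
\begin{equation}\label{curve}
\dot Y_{j-n}=\delta Y_{j-n}=Q(j)Y_j+(\text{terms in }Y_k,\ k<j),\qquad j\ge n-1 .
\end{equation}
The right-hand side takes its values in $W_{j-n}$. Hence $Q(j)W_j\subset W_{j-n}$.
For $1\le j<n-1$ the same inclusion follows from $N_j=0$, and for $j=-1,0$ from
translation and phase invariance. Thus $L^0$ preserves $W^0$. By \eqref{nondeg},
$L^0\Psi^0-\Psi^0A=0$, which means that
\begin{equation}\label{QS}
Q(j)\,\Sigma(j)=[j+1]_n\,\Sigma(j-n)\,A .
\end{equation}
So $Q(j)$ maps $W_j$ onto $W_{j-n}$. Equations \eqref{curve} can therefore be solved
successively for $Y_j\in W_j$, and $d_j-d_{j-n}$ arbitrary functions enter at each
level $j$. Taking determinants in \eqref{QS} gives
\begin{equation}\label{res}
\det Q(j)=ab\,[j+1]_n^2\,\frac{\Delta(j-n)}{\Delta(j)},\qquad
\Delta(j)=(j+1)j(j-1)(j-m).
\end{equation}
The root $j$ has multiplicity $d_j-d_{j-n}$, so every resonance brings the full
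number of arbitrary functions. This completes the proof of our main result.

\begin{prop}\label{main}
For every $n\ge2$, equation \eqref{eq} passes the Painlev\'e test if and only if an
allowed transformation takes it to \eqref{can}, with $\epsilon=\pm1$ and real
$c_k(t)$, in one of the following two cases:
\begin{itemize}
\item $m=2$, the NLS hierarchy;
\item $m=1$, with $n$ and all $k$ odd, the Sasa--Satsuma hierarchy.
\end{itemize}
The resonances are then the roots of \eqref{res}.
\end{prop}

\begin{rmk}
The flows in \eqref{can} share one spatial Lax operator, so every equation that
passes the test has a Lax pair. For $n=2$, \eqref{can} is the standard NLS equation,
and we recover the main result of \cite{OG}. Formula \eqref{res} gives the resonances
$\{-1,0,3,4\}$ for $n=2$. For $n=3$ it gives $\{-1,0,1,3,4,5\}$ and
$\{-1,0,2,3,4,4\}$. These are the three sets found in \cite{OG}.
\end{rmk}

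For $n\ge3$ the criterion can be made explicit. Call \eqref{eq} \emph{reduced} if
$|f|=1$ and $f_1=0$. Any equation is reduced by two quadratures. First put
$\tilde x=\int|f|^{-1/n}dx$. Then, in terms of the new variable and coefficients,
take $\Omega=\exp\big(-\int f_1/(nf)\,dx\big)$.

If a reduced equation passes the test, Proposition~\ref{loci} shows that a
substitution $\psi=\Omega\tilde\psi$ alone brings it to \eqref{gen}. The coefficient
of $\tilde\psi^{(n-1)}$ gives $n\Omega_x/\Omega=-ic_{n-1}/c_n$, which is zero for
$m=1$. Hence $\Omega=|\kappa|^{-1/2}e^{i(\omega x+\omega_0)}$ with real functions
$\kappa,\omega,\omega_0$ of $t$. We give $\kappa$ the sign $\epsilon$. The
exponential factor preserves the form \eqref{gen}, and we obtain the following.

\begin{prop}\label{crit}
A reduced equation of order $n\ge3$ passes the test if and only if it is
\begin{equation}\label{red}
\psi_t=\sum_{k=2}^ni^{k-1}c_kP_{m,k}(\psi,\kappa\bar\psi)+H_1\psi_x+H_0\psi,
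\end{equation}
where
\begin{equation}\label{H}
H_1=\alpha_1x+\alpha_0,\qquad
H_0=\alpha_1-\frac{\dot\kappa}{2\kappa}+i(\beta_1x+\beta_0).
\end{equation}
Here $\kappa\ne0$, $c_k$, $\alpha_j$ and $\beta_j$ are real functions of $t$, with
$c_n=\pm1$ and $c_{n-1}=0$. For $m=1$, only odd $k$ occur and $\beta_1=0$.
\end{prop}

\section{Integrability of Some Higher Order Models}

The general reduced equation of order three is
\[
\psi_t=f\psi_{xxx}+g_1|\psi|^2\psi_x+g_2\psi(|\psi|^2)_x+g_3|\psi|^2\psi
+H_1\psi_x+H_0\psi,
\]
with $|f|=1$ and all coefficients complex functions of $x$ and $t$. By
Proposition~\ref{crit}, it passes the test exactly when $f=\pm1$, $g_3=0$, \eqref{H}
holds, and
\[
(g_1,g_2)=(-6f\kappa,\,0)\qquad\text{or}\qquad
(g_1,g_2)=(-3f\kappa,\,-\tfrac32f\kappa),\quad\beta_1=0 .
\]
This removes the restriction in \cite{Li,OG} that the leading coefficients depend on
$t$ alone.

The general reduced equation of order four is
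\begin{align*}
\psi_t={}&i\big(g_0\psi_{xxxx}+g_1|\psi|^2\psi_{xx}+g_2\psi^2\bar\psi_{xx}
+g_3\bar\psi\psi_x^2+g_4|\psi_x|^2\psi+g_5|\psi|^4\psi\\
&\quad+g_6|\psi|^2\psi_x+g_7\psi^2\bar\psi_x+g_8\psi_{xx}+g_9|\psi|^2\psi\big)
+H_1\psi_x+H_0\psi,
\end{align*}
with $|g_0|=1$. It passes exactly when $g_0=\pm1$, $g_8$ is a real function of $t$,
\eqref{H} holds, and
\[
(g_1,\dots,g_5)=g_0\,(-8\kappa,-2\kappa,-6\kappa,-4\kappa,6\kappa^2),\quad
g_6=g_7=0,\quad g_9=-2\kappa g_8 .
\]
These are variable coefficient forms of the equation in \cite{PDL}. The resonances
are $-1,0,1,\dots,6$.

Finally, consider a Gross--Pitaevskii equation with higher dispersion, a managed
nonlinearity $\kappa(t)$ and a complex potential $h$:
\begin{equation}\label{GP}
\psi_t=\sum_{k=2}^ni^{k-1}c_k(t)\,P_{m,k}(\psi,\kappa(t)\bar\psi)+ih(x,t)\psi,
\qquad n\ge3 .
\end{equation}
Here $c_k$ and $\kappa$ are real, and $c_n\kappa\ne0$. A change of $t$ and a boost
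make this equation reduced. The boost adds to $h$ only a real function linear in $x$,
and it creates a $\psi_x$ term whose coefficient does not depend on $x$.

The terms of highest weight determine $m$ and $\kappa$. Indeed, $m=2$ for even $n$.
For odd $n$, \eqref{R2} gives $\Lambda_{12}=na\sigma_{12}$, which vanishes only for
$m=2$. The first equation in \eqref{diag} then fixes $\kappa$. Comparison with
\eqref{red} now gives $\alpha_1=0$. So \eqref{GP} passes the test if and only if
\[
h=\beta_1(t)\,x+\beta_0(t)+\frac{i\dot\kappa}{2\kappa}
\]
with real $\beta_j$, where $\beta_1=0$ if $m=1$. At order two, a harmonic trap can be
compensated by a suitable $\kappa(t)$ \cite{OG}. For \eqref{GP} this is impossible at
every order $n\ge3$.

\section{Summary}

We have determined all equations \eqref{eq}, of any order, that pass the Painlev\'e
test. A generic branch leaves three constraints on the Laurent coefficients, and
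allowed transformations bring them to one of the two forms \eqref{locus}. The
equations compatible with these constraints are built from the NLS flows or from the
Sasa--Satsuma flows. Solutions of the canonical equations \eqref{can} give solutions
of all the others through \eqref{allowed}.

Only one generic branch was used, so requiring more of the other branches cannot
enlarge the list. We have not examined those branches or the global continuation of
solutions. Equations with terms of weight above $n+1$, such as the derivative NLS
equation \cite{CC}, lie outside the class considered here.

\end{document}
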